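\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sm}{sm}

\begin{document}

\title[Simplicial volume of complex hyperbolic surfaces]{Sharper bounds for the simplicial volume of complex hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed complex hyperbolic surface $M$ satisfies
\[
16\,\chi(M)<\|M\|\le \frac{8\pi}{\arccos(1/3)}\,\chi(M)<20.42\,\chi(M).
\]
This improves both of Pieters' bounds $\frac{16}{3}\chi(M)\le\|M\|\le24\chi(M)$. For the lower bound we compute the exact supremum of the alternating cup square of the K\"ahler cocycle, and show that a coboundary lowers it. For the upper bound we smear an explicit cycle of ideal simplices.
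\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complex hyperbolic plane with holomorphic sectional curvature $-1$, and let $\Phi$ be its K\"ahler form. Integrating $\Phi$ over geodesic triangles gives the K\"ahler cocycle $c_\Phi$. Throughout, $M$ is a closed oriented manifold locally isometric to $X$, and $\|M\|$ is its simplicial volume \cite{Gr}. By Hirzebruch proportionality, $\Vol(M)=\frac83\pi^2\chi(M)$; see \cite[Section 3]{Pi}.

\subsection*{Previous results}
The simplicial volume is known exactly for real hyperbolic manifolds \cite{Gr,Th} and for manifolds covered by $\mathbb H^2\times\mathbb H^2$ \cite{Bu}. For complex hyperbolic surfaces, the best bounds we know of are those of Pieters \cite{Pi}:
\begin{equation}\label{eq:pieters}
\tfrac29\pi^2\le\|[c_\Phi\cup c_\Phi]\|_\infty\le\pi^2,
\qquad
\tfrac{16}{3}\chi(M)\le\|M\|\le24\,\chi(M).
\end{equation}
Two recent inequalities apply to much larger classes of manifolds, but are weaker than \eqref{eq:pieters} here. Kim and Wan proved $|\chi|\le 11\|\cdot\|$ for closed nonpositively curved $4$-manifolds (see the introduction of \cite{BFR}). Min, Zheng and Zhu \cite{MZZ} proved $\|\cdot\|\le432\pi^2c_1^2$ for minimal surfaces of general type.

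\subsection*{New results}
We improve both sides of \eqref{eq:pieters}.

\begin{theorem}\label{thm:main}
The Gromov norm of the square of the K\"ahler class, taken either in $H^4_{cb}(\PU;\R)$ or in $H^4_c(\PU;\R)$, satisfies
\[
0.2612\,\pi^2<\frac{2\pi}{3}\arccos\frac13\ \le\ \|[c_\Phi\cup c_\Phi]\|_\infty\ <\ \frac{\pi^2}{3}.
\]
For every closed oriented manifold $M$ locally isometric to $X$,
\[
16\,\chi(M)\ <\ \|M\|\ \le\ \frac{8\pi}{\arccos(1/3)}\,\chi(M)<20.42\,\chi(M).
\]
\end{theorem}

The ratio of the upper bound to the lower bound drops from $4.5$ to less than $1.28$. We do not determine the exact value. The constant $\pi^2/3$ comes from the following sharp inequality. Recall that a \emph{chain} in $\partial X$ is the boundary of a complex geodesic, and that two distinct points of $\partial X$ lie on exactly one chain.

\begin{theorem}\label{thm:sup}
For distinct $x_0,\dots,x_4\in\partial X$,
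\[
|\Alt(c_\Phi\cup c_\Phi)(x_0,\dots,x_4)|\le\frac{\pi^2}{3},
\]
with equality if and only if the five points lie on a chain.
\end{theorem}

The strict inequality in Theorem \ref{thm:main} therefore says that this natural cocycle does not realize the norm of its class. Our proof of strictness uses compactness and gives no explicit gap.

The Euler class of a flat $\mathrm{GL}^+(4,\R)$-bundle has norm at most $1/16$ \cite{IT}. So Theorem \ref{thm:main} also improves the constant $3/2$ in the Milnor--Wood inequality of \cite{Pi}.

\begin{corollary}
The Euler number of a flat $\mathrm{GL}^+(4,\R)$-bundle $\xi$ over $M$ satisfies
\[
|\chi(\xi)|\le\frac{\pi}{2\arccos(1/3)}\,\chi(M)<1.277\,\chi(M).
\]
\end{corollary}

Formula \eqref{eq:Q} below, and the idea of testing it on finitely many ideal simplices whose faces cancel by symmetry, are taken from \cite{Pi}. There the faces are paired by a Picard modular group. We allow arbitrary isometries, and pass to $M$ by a version of Thurston's smearing \cite{Th}.

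\section{The cocycle}\label{sec:cocycle}

We view $X$ as the unit ball of $\C^2$. Its full isometry group $G$ is generated by $\PU$ and complex conjugation. It preserves the complex orientation, which we use to orient $M=\Gamma\backslash X$. On $\C^3$ put
\[
h(Z,W)=Z_0\overline W_0-Z_1\overline W_1-Z_2\overline W_2 .
\]
For $x,y\in\overline X$ put $\hat x=(1,x)$ and $h(x,y)=h(\hat x,\hat y)$. Unless $x=y\in\partial X$, this number has positive real part, and we define
\[
\theta(x,y)=\arg h(x,y)\in(-\tfrac\pi2,\tfrac\pi2),\qquad
A(x,y,z)=\theta(x,y)+\theta(y,z)+\theta(z,x).
\]
Thus $A=\delta\theta$ is an alternating cocycle. On $\partial X$ it is Cartan's angular invariant. We use the following classical facts; see \cite[Section 7.1]{Go} and \cite{CO}.
\begin{itemize}
\item $A$ is invariant under $\PU$ and changes sign under conjugation. It is the argument of $h(Z,Z')h(Z',Z'')h(Z'',Z)$ for any lifts $Z,Z',Z''$ of the three points.
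\item $|A|\le\pi/2$. For three distinct points of $\partial X$, equality holds exactly when they lie on a chain.
\item $c_\Phi=\pm2A$, with a fixed sign that depends on conventions and plays no role here.
\end{itemize}

Given points $x_0,x_1,\dots$, we use the abbreviations $h_{jk}$, $\theta_{jk}$ and $A_{jkl}$. Define
\begin{equation}\label{eq:Q}
Q(x_0,\dots,x_4)=A_{012}A_{034}-A_{013}A_{024}+A_{014}A_{023}.
\end{equation}
This function is bounded and $G$-invariant. Substituting $A_{0jk}=\theta_{jk}+\theta_{0j}-\theta_{0k}$ gives
\begin{equation}\label{eq:q}
Q=\delta q,\qquad q(x_0,\dots,x_3)=\theta_{01}\theta_{23}-\theta_{02}\theta_{13}+\theta_{03}\theta_{12}.
\end{equation}
Since $q=3\Alt(\theta\cup\delta\theta)$, the function $Q=3\Alt(A\cup A)$ is an alternating cocycle, and
\begin{equation}\label{eq:cup}
\Alt(c_\Phi\cup c_\Phi)=\tfrac43\,Q .
\end{equation}

Let $L_n$ be the real vector space with basis $\Gamma\backslash X^{n+1}$, with the $\ell^1$-norm and the usual boundary operator. Taking vertices of lifted simplices, and geodesic straightening, give norm non-increasing chain maps between the singular complex of $M$ and $L_*$. They induce mutually inverse maps on homology, so $\|M\|$ can be computed in $L_*$. The volume form is $\frac12\Phi\wedge\Phi$, so \eqref{eq:cup} gives
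\begin{equation}\label{eq:pair}
\langle Q,[M]\rangle=\tfrac32\Vol(M)=4\pi^2\chi(M).
\end{equation}

\section{The supremum of the cocycle}\label{sec:sup}

Let $x_0,\dots,x_4\in\partial X$ be distinct, with indices modulo $5$. Put
\[
\alpha_j=\frac\pi2-A_{j-1,j,j+1}\ge0,\qquad P=\frac{3\pi}2-\sum_j\theta_{j,j+1}.
\]
Since $A_{012}+A_{023}+A_{034}=\sum_j\theta_{j,j+1}$, cyclic symmetry gives
\begin{equation}\label{eq:middle}
\frac\pi2-A_{j,j+2,j+3}=P-\alpha_{j-1}-\alpha_{j+1}.
\end{equation}
The left side is nonnegative, so $0\le\alpha_j\le P$. One may think of $P$ as the area of a pentagon and of the $\alpha_j$ as the areas of its five corner triangles, as in the M\"obius--Gauss pentagon formula. Set
\[
K=\frac\pi2-P,\qquad E=P-\sum_j\alpha_j,\qquad S=\sum_j\alpha_j\alpha_{j+1}.
\]
These numbers are unchanged by cyclic relabelling. By \eqref{eq:Q} and \eqref{eq:middle},
\[
Q=(\tfrac\pi2-\alpha_1)(\tfrac\pi2-\alpha_4)-(K+\alpha_2+\alpha_4)(K+\alpha_1+\alpha_3)+(\tfrac\pi2-\alpha_0)(K+\alpha_1+\alpha_4),
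\]
which expands to
\begin{equation}\label{eq:key}
Q=\frac{\pi^2}4+EK-S .
\end{equation}
The main geometric input is the next lemma.

\begin{lemma}\label{lem:five}
Suppose $0<P<\pi$, and let
\[
\varphi(t)=\frac{\sin t}{\sin t+\sin(P-t)}\qquad(0\le t\le P).
\]
Then $\sum_j\varphi(\alpha_j)\ge1$.
\end{lemma}

\begin{proof}
By continuity we may assume that no three of the points lie on a chain. Then $0<\alpha_j<P$ for all $j$.

\emph{Step 1: a triangular form.}
Choose linear coordinates on $\C^3$ in which
\[
h(Z,W)=Z_0\overline W_2+Z_2\overline W_0-2Z_1\overline W_1
\]
and $x_0$ has the lift $V_0=(0,0,1)$. The other points have lifts $V_j=(1,z_j,|z_j|^2-it_j)$ with $t_j$ real, and $h(V_0,V_j)=1$. For $1\le j<k\le4$ put
\[
g_{jk}=i\,h(V_k,V_j)=t_k-t_j+i\bigl(|z_j|^2+|z_k|^2-2\bar z_jz_k\bigr)\neq0 .
\]
Then
\[
\arg g_{jk}=\tfrac\pi2-A_{0jk},\qquad \operatorname{Im}g_{jk}=|z_k-z_j|^2,
\]
and for $j<k<l$,
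\[
g_{jl}=g_{jk}+g_{kl}+2i\,\overline{(z_k-z_j)}\,(z_l-z_k).
\]
Let $u_j=z_{j+1}-z_j$ for $j=1,2,3$, and define
\[
T=\begin{pmatrix}g_{12}&2i\bar u_1u_2&2i\bar u_1u_3\\0&g_{23}&2i\bar u_2u_3\\0&0&g_{34}\end{pmatrix},
\qquad U=(\bar u_ju_k)_{j,k}.
\]
We regard matrices as sesquilinear forms, $T(a,a')=a^*Ta'$. The matrix $U$ is Hermitian of rank one. With $e_1,e_2,e_3$ the standard basis, the identities above give
\[
T-T^*=2iU,\qquad T(e_j+\dots+e_{k-1},\,e_j+\dots+e_{k-1})=g_{jk}.
\]

\emph{Step 2: a positive form of rank two.}
The matrix
\[
N=T-\frac{e^{iP}}{\sin P}\,U
\]
is Hermitian. The leading principal minors of $T$ are $R_je^{iP_j}$, where $R_j>0$ and $(P_1,P_2,P_3)=(\alpha_1,P-\alpha_4,P)$. The $j$th leading minor of $T-sU$ is an affine function of $s$, and at $s=2i$ it equals $R_je^{-iP_j}$. It is therefore $R_j(e^{iP_j}-s\sin P_j)$. So the leading minors of $N$ are $R_j\sin(P-P_j)/\sin P$. The first two are positive and the third is zero. Hence $N$ is positive semidefinite of rank two.

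\emph{Step 3: five vectors.}
Let $a_0=e_1+e_2+e_3$, $a_1=e_1$ and $a_4=e_3$. Choose nonzero $a_2\in\operatorname{span}(e_1,e_2)$ and $a_3\in\operatorname{span}(e_2,e_3)$ with
\[
T(e_1+e_2,a_2)=0,\qquad T(a_3,e_2+e_3)=0 .
\]
We claim that $T(a_j,a_j)=r_je^{i\alpha_j}$ with $r_j>0$. For $j=0,1,4$ these values are $g_{14},g_{12},g_{34}$, and the claim is clear. Since $g_{13}\ne0$, the vectors $e_1+e_2$ and $a_2$ form a basis of $\operatorname{span}(e_1,e_2)$. Comparing determinants shows that $g_{13}T(a_2,a_2)$ is a positive multiple of $g_{12}g_{23}$. By \eqref{eq:middle}, the argument of $T(a_2,a_2)$ is then $(P-\alpha_4)-(P-\alpha_2-\alpha_4)=\alpha_2$. In the same way $g_{24}T(a_3,a_3)$ is a positive multiple of $g_{23}g_{34}$, which gives the argument $\alpha_3$. This proves the claim. It follows that
\[
U(a_j,a_j)=r_j\sin\alpha_j,\qquad N(a_j,a_j)=r_j\frac{\sin(P-\alpha_j)}{\sin P}>0 .
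\]
Because $T$ is upper triangular,
\[
T(a_4,a_1)=T(a_4,a_2)=T(a_0,a_2)=T(a_3,a_1)=T(a_3,a_0)=0 .
\]
These are the five pairs $\{j,j+2\}$. Thus $|N(a_j,a_{j+2})|=|U(a_j,a_{j+2})|/\sin P$. As $U$ has rank one,
\[
\frac{|N(a_j,a_{j+2})|^2}{N(a_j,a_j)\,N(a_{j+2},a_{j+2})}
=\frac{\sin\alpha_j}{\sin(P-\alpha_j)}\cdot\frac{\sin\alpha_{j+2}}{\sin(P-\alpha_{j+2})}.
\]
Put $s_j=\varphi(\alpha_{2j})\in(0,1)$. Let $\xi_j$ be the normalized image of $a_{2j}$ in the two-dimensional Hilbert space $(\C^3/\ker N,N)$. We have shown that
\[
|\langle\xi_j,\xi_{j+1}\rangle|^2=\frac{s_js_{j+1}}{(1-s_j)(1-s_{j+1})}.
\]
Write this number as $\sin^2\gamma_j$ with $\gamma_j\in[0,\pi/2]$.

\emph{Step 4: an odd cycle on the projective line.}
Give $\C P^1$ the metric $\arccos|\langle\cdot,\cdot\rangle|$. The map $\xi\mapsto\xi^\perp$ is an isometric involution that moves every point by $\pi/2$, and the distance from $\xi_j$ to $\xi_{j+1}^\perp$ is $\gamma_j$. The triangle inequality along $\xi_0,\xi_1^\perp,\xi_2,\xi_3^\perp,\xi_4,\xi_0^\perp$ gives
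\begin{equation}\label{eq:path}
\sum_j\gamma_j\ge\frac\pi2 .
\end{equation}
Suppose that $\sum_js_j<1$. Then $y_j:=1-s_j-s_{j+1}>s_{j-1}+s_{j+2}$, and $m_j:=\tan\gamma_j=\sqrt{s_js_{j+1}/y_j}$. By the inequality of arithmetic and geometric means,
\[
2m_jm_{j+1}\le\frac{s_{j+1}s_{j+2}}{y_j}+\frac{s_js_{j+1}}{y_{j+1}},\qquad
2m_jm_{j+2}\le\frac{s_js_{j+2}}{y_j}+\frac{s_{j+1}s_{j+3}}{y_{j+2}}.
\]
Adding these ten inequalities gives
\[
2\sum_{j<k}m_jm_k\le\sum_j\frac{(s_j+s_{j+1})(s_{j-1}+s_{j+2})}{y_j}\le2\sum_js_j<2 .
\]
For $0\le t\le1$ we therefore have
\[
\operatorname{Re}\prod_j(1+itm_j)\ge1-t^2\sum_{j<k}m_jm_k>0 .
\]
So $\sum_j\arctan(tm_j)$, which starts at $0$, never reaches $\pi/2$. At $t=1$ this contradicts \eqref{eq:path}.
\end{proof}

\begin{lemma}\label{lem:positive}
If $E>0$ and $K>0$, then $EK<S$.
\end{lemma}

\begin{proof}
Here $p=P/2$ lies in $(0,\pi/4)$, and
\[
\varphi(t)=\frac{\sin t}{2\sin p\,\cos(p-t)}=\frac12-\frac{\tan(p-t)}{2\tan p}.
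\]
Hence $\varphi(t)+\varphi(P-t)=1$ and $\varphi'\ge1/(2\tan p)$. For $a,b\ge0$ with $a+b\le P$, the identity $\tan x+\tan y=\sin(x+y)/(\cos x\cos y)$ gives
\begin{equation}\label{eq:defect}
\varphi(a)+\varphi(b)-\varphi(a+b)=\varphi(P-a-b)\,\frac{\sin a\,\sin b}{\cos(p-a)\cos(p-b)}\le\frac{ab}{\cos^2p}.
\end{equation}
Relabel cyclically so that $\alpha_0$ is the smallest $\alpha_j$. Then $\alpha_0\alpha_2\le\alpha_2\alpha_3$, so
\[
\alpha_1\alpha_2+\alpha_0(\alpha_1+\alpha_2)+\alpha_3\alpha_4\le S .
\]
Lemma \ref{lem:five} and three applications of \eqref{eq:defect} give
\begin{align*}
1&\le\varphi(\alpha_0+\alpha_1+\alpha_2)+\varphi(\alpha_3+\alpha_4)+\frac S{\cos^2p}\\
&=1-\varphi(\alpha_3+\alpha_4+E)+\varphi(\alpha_3+\alpha_4)+\frac S{\cos^2p}
\ \le\ 1-\frac E{2\tan p}+\frac S{\cos^2p}.
\end{align*}
With $t=\tan p\in(0,1)$ this says $E\le2t(1+t^2)S$. In particular $S>0$. Also
\[
K=2(\tfrac\pi4-p)\le2\tan(\tfrac\pi4-p)=2\,\frac{1-t}{1+t}.
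\]
Since $1+t^2<1+t$, we obtain $EK<4t(1-t)S\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
By \eqref{eq:cup}, we must show that $|Q|\le\pi^2/4$, with equality exactly on chains. We may permute the points freely. Five points on a chain can be ordered so that $A_{jkl}=\pi/2$ for all $j<k<l$, and then $Q=\pi^2/4$. In general, consider the five cocycle relations
\[
A_{klm}+(-A_{jlm})+A_{jkm}+(-A_{jkl})=0 .
\]

\emph{Case 1: in some relation, three summands are all $\ge0$ or all $\le0$.}
The three corresponding triples share a point. After relabelling, $A_{034},A_{042},A_{023}$ are all $\ge0$ or all $\le0$. Their sum is $A_{234}$, so
\[
|Q|=|A_{012}A_{034}+A_{013}A_{042}+A_{014}A_{023}|\le\tfrac\pi2|A_{234}|\le\tfrac{\pi^2}4 .
\]
Suppose equality holds. Then $x_2,x_3,x_4$ lie on a chain $C$. Moreover, $x_j$ lies on the chain $C'$ through $x_0,x_1$ whenever the factor multiplying $A_{01j}$ is nonzero. If two of these factors are nonzero, then $C$ and $C'$ share two points. If only one is nonzero, it equals $\pm\pi/2$, so $x_0\in C$, and again $C$ and $C'$ share two points. Hence $C=C'$.

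\emph{Case 2: every relation has two positive and two negative summands.}
Then $\sgn A$ is an alternating cocycle with values $\pm1$ on the five points. If $A_{0jk}>0$ and $A_{0kl}>0$, the cocycle relation for $\sgn A$ forces $A_{0jl}>0$ and $A_{jkl}>0$. We may therefore order the points so that $A_{jkl}>0$ for all $j<k<l$. This property is preserved by cyclic relabelling. By \eqref{eq:Q}, it implies $Q>-\pi^2/4$.

We claim that $EK\le S$, with equality only if $S=0$. This is clear if $EK\le0$, and it follows from Lemma \ref{lem:positive} if $E,K>0$. Suppose that $E,K<0$, and put $m=-K>0$. By \eqref{eq:middle} and the positivity of $A_{j,j+2,j+3}$, we have $\alpha_{j-1}+\alpha_{j+1}>m$ for all $j$. Since $5$ is odd, we can relabel cyclically so that $(\alpha_2-m)(\alpha_3-m)\ge0$. Using also $\alpha_0<\pi/2$, we get
\begin{align*}
S&=\alpha_1(\alpha_0+\alpha_2)+\alpha_4(\alpha_3+\alpha_0)+\alpha_2\alpha_3\\
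&\ge m(\alpha_1+\alpha_4+\alpha_2+\alpha_3-m)
>m\Bigl(\sum_j\alpha_j-\frac\pi2-m\Bigr)=EK .
\end{align*}
This proves the claim.

By \eqref{eq:key}, $Q\le\pi^2/4$, and equality forces $S=0$. If $S=0$, then $\alpha_0=\alpha_2=\alpha_3=0$ after a cyclic relabelling. Each of the triples $(x_1,x_2,x_3)$, $(x_2,x_3,x_4)$, $(x_4,x_0,x_1)$ then lies on a chain, so all five points do.
\end{proof}

\section{Lowering the supremum by a coboundary}\label{sec:strict}

Let $x_0,\dots,x_3\in\partial X$ be distinct. Number the partitions $01|23$, $02|13$, $03|12$ by $n=1,2,3$. If the $n$th partition is $jk|lm$, put
\begin{align*}
\rho_n&=\frac{|h_{jk}h_{lm}|}{|h_{01}h_{23}|+|h_{02}h_{13}|+|h_{03}h_{12}|},\\
\psi_n&=(\theta_{jl}+\theta_{lk}+\theta_{km}+\theta_{mj})^2=(A_{jkl}-A_{jkm})^2 .
\end{align*}
Both numbers depend only on the partition and are $G$-invariant. Define
\[
b(x_0,\dots,x_3)=\rho_1(\psi_2-\psi_3)+\rho_2(\psi_3-\psi_1)+\rho_3(\psi_1-\psi_2).
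\]
This function is bounded and $G$-invariant. It is alternating, because a transposition of the points exchanges two of the three partitions.

\begin{lemma}\label{lem:sign}
There is $\eta>0$ such that $Q\cdot\delta b<-\eta$ at every $5$-tuple of distinct boundary points where $|Q|>\pi^2/4-\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such tuples with $|Q|\to\pi^2/4$ and $\liminf Q\cdot\delta b\ge0$. Both $|Q|$ and $Q\cdot\delta b$ are invariant under $G$ and under permutations.

We normalize each tuple by its barycenter, as in \cite{BCG}. The sum of Busemann functions
\[
p\longmapsto\sum_{j=0}^4\log\frac{|h(p,x_j)|^2}{1-|p|^2}
\]
tends to $+\infty$ at $\partial X$. Indeed $|h(p,x_j)|\ge1-|p|$, and near any boundary point at most one of the $h(p,x_j)$ is small. Moving a minimum point to the origin, we may assume that $\sum_jx_j=0$ in $\C^2$. Pass to a convergent subsequence. The five limit points are unit vectors with sum zero, so no three of them coincide.

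Suppose first that the limit points are distinct. By Theorem \ref{thm:sup} they lie on a chain. Move this chain to the unit circle of $\C\times\{0\}$, where $|h_{jk}|=|x_j-x_k|$. Order the points so that $A_{jkl}=\pi/2$ for $j<k<l$; then $Q=\pi^2/4$. Put
\[
u_j=\frac{|h_{j,j+1}\,h_{j+2,j+3}|}{|h_{j,j+2}\,h_{j+1,j+3}|}.
\]
By Ptolemy's theorem,
\[
1-u_j=\frac{|h_{j,j+3}\,h_{j+1,j+2}|}{|h_{j,j+2}\,h_{j+1,j+3}|}.
\]
For the quadruple $(x_j,\dots,x_{j+3})$ we have $\psi=(0,\pi^2,0)$ and $\rho=\frac12(u_j,1,1-u_j)$. Hence
\[
\delta b=\sum_jb(x_j,\dots,x_{j+3})=\pi^2\sum_j(u_j-\tfrac12).
\]
The formulas above give $u_{j+1}=(1-u_j)(1-u_{j+2})<1-u_j$, so $\sum_ju_j<5/2$. Thus $Q\cdot\delta b<0$ at the limit, which contradicts continuity.

Otherwise we may assume that $x_0$ and $x_1$ have a common limit, different from the limits of $x_2,x_3,x_4$. Then $h_{1j}/h_{0j}\to1$ and $\theta_{1j}-\theta_{0j}\to0$ for $j\ge2$, and so
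\[
b(x_1,x_2,x_3,x_4)-b(x_0,x_2,x_3,x_4)\to0 .
\]
For the quadruple $(x_0,x_1,x_j,x_k)$ we have $\rho\to(0,\frac12,\frac12)$ and
\[
\psi_2=(\theta_{01}+A_{0jk})^2+o(1),\qquad\psi_3=(\theta_{01}-A_{0jk})^2+o(1).
\]
So $b(x_0,x_1,x_j,x_k)=-2\theta_{01}A_{0jk}+o(1)$. Since $A_{01j}=\theta_{01}+o(1)$, we conclude that
\[
\delta b=-2\theta_{01}(A_{034}-A_{024}+A_{023})+o(1)=-2Q+o(1).
\]
Thus $Q\cdot\delta b\to-\pi^4/8$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
There is a bounded continuous $G$-invariant function $\beta\colon X^4\to\R$ with $\sup_{X^5}|Q+\delta\beta|<\pi^2/4$.
\end{proposition}

\begin{proof}
Consider distinct boundary points and a small $\varepsilon>0$. Where $|Q|>\pi^2/4-\eta$, Theorem \ref{thm:sup} and Lemma \ref{lem:sign} give
\[
(Q+\varepsilon\,\delta b)^2\le(\pi^2/4)^2-2\varepsilon\eta+\varepsilon^2\|\delta b\|_\infty^2 .
\]
Elsewhere $|Q+\varepsilon\,\delta b|\le\pi^2/4-\eta+\varepsilon\|\delta b\|_\infty$. So we can fix $\varepsilon$ with $\sup|Q+\varepsilon\,\delta b|<\pi^2/4$.

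Let $\nu_0$ be the round probability measure on $\partial X$, and let $\nu_{g0}=g_*\nu_0$ be the visual measures. The Poisson transform of a bounded measurable function $f$ on $(\partial X)^{n+1}$ is
\[
\tilde f(p_0,\dots,p_n)=\int f\,d\nu_{p_0}\cdots d\nu_{p_n}.
\]
It is continuous. The transform is $G$-equivariant, commutes with $\delta$, and does not increase the supremum norm.

For $y\in\overline X$ and $g\in\PU$, the function $\theta(g\,\cdot,y)$ is bounded and pluriharmonic on $X$, and continuous on $\overline X$ away from at most one point. The mean value property gives $\int\theta(x,y)\,d\nu_p(x)=\theta(p,y)$. By \eqref{eq:q}, $Q$ is a signed sum of products $\theta_{jk}\theta_{lm}$ with four distinct indices. So $Q|_{X^5}$ is the Poisson transform of $Q|_{(\partial X)^5}$. Take $\beta=\varepsilon\tilde b$.
\end{proof}

\section{From ideal cycles to fundamental cycles}\label{sec:smear}

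Let $\mathcal H$ be the set of nonzero $h$-null vectors in $\C^3$, modulo scalars of modulus one. The group $G$ acts on $\mathcal H$, and each $Z\in\mathcal H$ lies over a point of $\partial X$, its \emph{center}. Let $I_n$ be the real vector space generated by the tuples $[Z_0,\dots,Z_n]$ in $\mathcal H$ with distinct centers, subject to the relations
\begin{equation}\label{eq:relations}
[gZ_0,\dots,gZ_n]=[Z_0,\dots,Z_n],\qquad
[Z_{s(0)},\dots,Z_{s(n)}]=\sgn(s)[Z_0,\dots,Z_n]
\end{equation}
for $g\in G$ and permutations $s$. The usual boundary operator is defined on $I_*$. Evaluation at the centers makes $Q$ a linear functional on $I_4$.

\begin{proposition}\label{prop:smear}
Let $z=\sum_ja_j\Delta_j\in I_4$, where the $\Delta_j$ are tuples, and suppose that $\partial z=0$. Then
\[
|Q(z)|\cdot\|M\|\le4\pi^2\chi(M)\sum_j|a_j| .
\]
\end{proposition}

We truncate the ideal simplices and smear them over $M$. The result has exponentially small boundary, which we fill by the following lemma.

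\begin{lemma}\label{lem:fill}
There are constants $C,d$, depending only on $M$, with the following property. If $c\in L_3$ is a boundary whose simplices have diameter at most $R$, where $R\ge2$, then $c=\partial c'$ for some $c'\in L_4$ with $\|c'\|_1\le CR^d\|c\|_1$.
\end{lemma}

\begin{proof}
Define barycentric subdivision on $L_*$, and its chain homotopy to the identity, by the usual inductive cone formulas, using Riemannian centers of mass in $X$. In degree $3$ both operators have norm bounded by an absolute constant.

Distance functions on $X$ are convex. By Jensen's inequality, the center of mass of a face $F$ of a $3$-simplex of diameter at most $R$ is within $\frac34R$ of each vertex of $F$. By Jensen's inequality again, it is within $\frac34R$ of the center of mass of each face of $F$. So subdivision multiplies diameters by at most $\frac34$, and after $O(\log R)$ subdivisions all diameters are at most $1$.

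Next fix $o\in X$, and apply to the vertices a $\Gamma$-equivariant map $X\to\Gamma o$ that moves points a bounded distance. This operation is chain homotopic to the identity by a prism operator of bounded norm. Altogether $c=c_1+\partial c_2$, where $\|c_1\|_1$ and $\|c_2\|_1$ are at most $C'R^d\|c\|_1$, and the simplices of $c_1$ have vertices in $\Gamma o$ and uniformly bounded diameter. Such simplices span a finite-dimensional subspace of $L_3$. On the boundaries in this subspace, $\partial$ has a bounded linear right inverse. Apply it to $c_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smear}]
Choose a smooth compactly supported $f\ge0$ on $X$ with $\sum_{\gamma\in\Gamma}f(\gamma^{-1}p)=1$ for all $p$. Let $\mu(p)$ be the formal convex combination $\sum_\gamma f(\gamma^{-1}p)\,\gamma o$. The map $\mu$ is $\Gamma$-equivariant and Lipschitz for the $\ell^1$-norm, and $\mu(p)$ is supported within a fixed distance $R_0$ of $p$. Let $dg$ be the $G$-invariant probability measure on $\Gamma\backslash G$. Define
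\[
\sm(p_0,\dots,p_n)=\Alt\int_{\Gamma\backslash G}\bigl(\mu(gp_0),\dots,\mu(gp_n)\bigr)\,dg\ \in L_n,
\]
where the tuple is expanded multilinearly. The integrand takes values in a finite-dimensional subspace of $L_n$. The map $\sm$ is alternating and $G$-invariant, and it commutes with $\partial$. It satisfies $\|\sm(p_0,\dots,p_n)\|_1\le1$ and
\begin{equation}\label{eq:lip}
\|\sm(p_0,\dots,p_n)-\sm(p_0',\dots,p_n')\|_1\le C_0\sum_k\operatorname{dist}(p_k,p_k').
\end{equation}

Each $Z\in\mathcal H$ determines the Busemann function
\[
B_Z(p)=\log\frac{|h(\hat p,Z)|^2}{h(\hat p,\hat p)},
\]
and $B_{gZ}(gp)=B_Z(p)$. On the geodesic line through $0$ ending at the center of $Z$, let $p_t(Z)$ be the point where $B_Z=-t$. For fixed $g$ and $Z$, the geodesics $g\,p_t(Z)$ and $p_t(gZ)$ have the same endpoint, and at each time they lie on the same horosphere about it. Since the curvature is at most $-1/4$,
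\begin{equation}\label{eq:asymptotic}
\operatorname{dist}\bigl(g\,p_t(Z),p_t(gZ)\bigr)=O(e^{-t/2})\qquad(t\to\infty).
\end{equation}

Put $z_t=\sum_ja_j\sm(p_t\Delta_j)\in L_4$, with $p_t$ applied to each vertex. The formal boundary of $\sum_ja_j\Delta_j$ is a finite linear combination of the relations \eqref{eq:relations}. The map $\sm\circ p_t$ respects the second kind of relation exactly. By \eqref{eq:lip} and \eqref{eq:asymptotic}, it respects the first kind up to $O(e^{-t/2})$. Hence $\|\partial z_t\|_1=O(e^{-t/2})$.

The simplices of $\partial z_t$ have diameter $O(t)$. Lemma \ref{lem:fill} gives $c_t\in L_4$ with $\partial c_t=\partial z_t$ and $\|c_t\|_1\to0$. The cycle $z_t-c_t$ represents $\lambda_t[M]$ for some $\lambda_t\in\R$, so
\begin{equation}\label{eq:lambda}
|\lambda_t|\cdot\|M\|\le\sum_j|a_j|+o(1).
\end{equation}

Since $Q$ is alternating and $G$-invariant, $Q(\sm(p_t\Delta_j))$ is an average of values of $Q$ at tuples whose vertices lie within $R_0$ of those of $p_t\Delta_j$. These vertices converge uniformly in $\overline X$ to the five distinct centers of $\Delta_j$, where $Q$ is continuous. So $Q(z_t)\to Q(z)$. Since $Q$ is bounded, $Q(c_t)\to0$. By \eqref{eq:pair}, $4\pi^2\chi(M)\lambda_t\to Q(z)$. Together with \eqref{eq:lambda}, this proves the proposition.
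\end{proof}

\section{An ideal cycle}\label{sec:cycle}

For $Z,W\in\mathcal H$ put $\ell(Z,W)=|h(Z,W)|$. We call $(A_{012},A_{013},A_{023})$ the \emph{angle vector} of a quadruple.

\begin{lemma}\label{lem:congruent}
Consider quadruples in $\mathcal H$ whose centers are distinct and do not all lie on a chain.
\begin{enumerate}
\item If two quadruples have the same six numbers $\ell(Z_j,Z_k)$, and equal or opposite angle vectors, then they are equal in $I_3$.
\item If $\ell(Z_j,Z_2)=\ell(Z_j,Z_3)$ for $j=0,1$ and $A_{012}=-A_{013}$, then $[Z_0,Z_1,Z_2,Z_3]=0$ in $I_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After conjugating one quadruple if necessary, the angle vectors are equal. Choose representatives with $h(Z_0,Z_j)>0$ for $j=1,2,3$. Then $\arg h(Z_j,Z_k)=A_{0jk}$, so the two Gram matrices agree. Both quadruples span $\C^3$, so they differ by an element of $\mathrm U(2,1)$.

(2) By (1), $[Z_0,Z_1,Z_2,Z_3]=[Z_0,Z_1,Z_3,Z_2]=-[Z_0,Z_1,Z_2,Z_3]$.
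\end{proof}

Put
\[
\sigma=\frac\pi4,\qquad\tau=\arctan\frac1{\sqrt2}=\frac12\arccos\frac13,\qquad\zeta=e^{i\pi/4},
\]
and consider the seven boundary points
\begin{gather*}
x_\pm=\Bigl(\frac{2\sqrt2\pm i}3,\,0\Bigr),\qquad y_\pm=(0,\zeta^{\pm1}),\qquad y_*=(0,\zeta^3),\\
v=\Bigl(\frac1{\sqrt2},\frac1{\sqrt2}\Bigr),\qquad w=\Bigl(\frac{2\sqrt2}3,\frac\zeta3\Bigr).
\end{gather*}
We use the same letters for the following elements of $\mathcal H$:
\[
\sqrt3\,\hat x_\pm,\qquad\hat y_\pm,\qquad\hat y_*,\qquad\sqrt6\,\hat v,\qquad3\hat w .
\]
Direct computation gives the table below, in which $y$ is any of $y_+,y_-,y_*$. The column $h$ refers to the points of the sphere, and the column $\ell$ includes the scaling factors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{pair}&h&\theta&\ell\\\hline
(x_-,x_+)&(2+4\sqrt2\,i)/9&2\tau&2\\
(y_+,w)&2/3&0&2\\
(x_\pm,y)&1&0&\sqrt3\\
(w,x_\pm)&(1\pm2\sqrt2\,i)/9&\pm2\tau&\sqrt3\\
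(v,x_\pm)&(\sqrt2\pm i)/(3\sqrt2)&\pm\tau&\sqrt3\\
(v,y_\pm)&(1\pm i)/2&\pm\sigma&\sqrt3\\
(v,w)&(1+i)/6&\sigma&\sqrt3\\
(y_-,y_+),\ (y_+,y_*)&1+i&\sigma&\sqrt2\\
(y_-,y_*)&2&0&2
\end{array}
\]
In particular,
\begin{equation}\label{eq:angles}
\begin{gathered}
A(v,x_+,x_-)=A(v,y_+,w)=0,\qquad A(v,x_\pm,w)=\mp\tau-\sigma,\\
A(v,x_\pm,y_+)=\pm\tau-\sigma,\qquad A(v,x_\pm,y_-)=\pm\tau+\sigma .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:cycle}
Let
\[
\Delta_1=[v,x_+,x_-,y_+,w],\quad
\Delta_2=[v,x_+,x_-,y_-,y_+],\quad
\Delta_3=[y_*,x_+,x_-,y_+,y_-].
\]
Then $z=\Delta_1+2\Delta_2+\Delta_3$ is a cycle in $I_4$, and $Q(\Delta_j)=\frac\pi2\arccos\frac13$ for $j=1,2,3$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:angles},
\[
Q(\Delta_1)=Q(\Delta_2)=(\sigma+\tau)^2-(\sigma-\tau)^2=4\sigma\tau .
\]
For $\Delta_3$ the last two terms of \eqref{eq:Q} cancel, because $A(y_*,x_+,y_\pm)=A(y_*,x_-,y_\pm)$. Hence
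\[
Q(\Delta_3)=A(y_*,x_+,x_-)\,A(y_*,y_+,y_-)=(-2\tau)(-2\sigma)=4\sigma\tau .
\]
Finally $4\sigma\tau=\frac\pi2\arccos\frac13$.

Put $F=[v,x_+,x_-,y_+]$ and $J=[x_+,x_-,y_-,y_+]$. We show that
\[
\partial\Delta_1=4F,\qquad\partial\Delta_2=J-2F,\qquad\partial\Delta_3=-2J,
\]
which gives $\partial z=0$. Each quadruple to which we apply Lemma \ref{lem:congruent} has an angle different from $\pm\pi/2$, so it does not lie on a chain.

\emph{The boundary of $\Delta_1$.} After reordering vertices,
\begin{align*}
\partial\Delta_1={}&[x_+,x_-,y_+,w]+[v,w,y_+,x_-]+[v,y_+,w,x_+]\\
&+[v,x_-,x_+,w]+[v,x_+,x_-,y_+].
\end{align*}
The first term vanishes by Lemma \ref{lem:congruent}(2), since $A(x_+,x_-,y_+)=-2\tau$, $A(x_+,x_-,w)=2\tau$, and the four relevant values of $\ell$ are $\sqrt3$. In each of the other four terms, the middle pair has $\ell=2$ and the other five pairs have $\ell=\sqrt3$. By \eqref{eq:angles}, the second and third terms have angle vector $(0,\sigma-\tau,\sigma+\tau)$, and the last two have the opposite one. By Lemma \ref{lem:congruent}(1), all four equal $F$.

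\emph{The boundary of $\Delta_2$.} After reordering vertices,
\[
\partial\Delta_2=J-[y_-,y_+,v,x_-]+[y_-,y_+,v,x_+]-F+[v,x_+,x_-,y_-].
\]
The second and third terms vanish by Lemma \ref{lem:congruent}(2), since $A(y_-,y_+,v)=-\sigma$, $A(y_-,y_+,x_\pm)=\sigma$, and the relevant values of $\ell$ are $\sqrt3$. Complex conjugation sends the last term to $[v,x_-,x_+,y_+]=-F$.

\emph{The boundary of $\Delta_3$.} After reordering vertices,
\begin{align*}
\partial\Delta_3={}&-J-[y_*,x_-,y_+,y_-]+[y_*,x_+,y_+,y_-]\\
&-[x_+,x_-,y_*,y_-]+[x_+,x_-,y_*,y_+].
\end{align*}
A rotation of the first coordinate of $\C^2$ sends $x_-$ to $x_+$ and fixes $y_\pm$ and $y_*$. So the second and third terms cancel. Multiplying the second coordinate by $-1$ exchanges $y_*$ and $y_-$ and fixes $x_\pm$. So the fourth term vanishes. Multiplying the second coordinate by $-i$ sends the last term to $[x_+,x_-,y_+,y_-]=-J$. All these maps respect the chosen lifts to $\mathcal H$.
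\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By \eqref{eq:cup} and Proposition \ref{prop:upper}, the class $[c_\Phi\cup c_\Phi]$ is represented, in both bounded and ordinary continuous cohomology, by the cocycle $\frac43(Q+\delta\beta)$. Its supremum norm is less than $\pi^2/3$. Moreover, \eqref{eq:pair} gives
\[
0<4\pi^2\chi(M)=\langle Q+\delta\beta,[M]\rangle\le\|Q+\delta\beta\|_\infty\,\|M\| .
\]
Since $\|Q+\delta\beta\|_\infty<\pi^2/4$, it follows that $\|M\|>16\chi(M)$.

The cycle $z$ of Proposition \ref{prop:cycle} has $\sum_j|a_j|=4$ and $Q(z)=2\pi\arccos\frac13$. By Proposition \ref{prop:smear},
\[
\|M\|\le\frac{16\pi^2\chi(M)}{2\pi\arccos(1/3)}=\frac{8\pi}{\arccos(1/3)}\,\chi(M).
\]

Finally, choose a torsion-free cocompact lattice $\Gamma<\PU$, and let $M=\Gamma\backslash X$. Any bounded cocycle $f$ representing $[c_\Phi\cup c_\Phi]$, in either cohomology theory, restricts to a cocycle on $\Gamma$ representing $[\Phi\wedge\Phi]\in H^4(M;\R)$. Hence
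\[
\|f\|_\infty\ge\frac{2\Vol(M)}{\|M\|}\ge\frac{16\pi^2}{3}\cdot\frac{\arccos(1/3)}{8\pi}=\frac{2\pi}3\arccos\frac13 .
\]
This completes the proof. \qed

\end{document}
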